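# Limit functions and spectra of first-order sentences on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For irrational $\alpha$, the probability that $G(n,n^{-\alpha})$ satisfies a first-order sentence tends to 0 or 1. Spencer and Tardos (2000) gave necessary conditions on the resulting function of $\alpha$ and left their sufficiency open. We prove sufficiency. We also determine which subsets of $(0,1)$ are spectra of first-order sentences.

## 1. Introduction

Sentences are first-order sentences about graphs. Logarithms have base 2, and a.a.s. means with probability tending to 1.

Shelah and Spencer [SS] proved that for every sentence $\varphi$ and every irrational $\alpha>0$, the limit
$$f_\varphi(\alpha)=\lim_{n\to\infty}\Pr[G(n,n^{-\alpha})\models\varphi]$$
exists and is 0 or 1. The *spectrum* of $\varphi$ is the set of $\alpha\in(0,1)$ for which this probability tends neither to 0 nor to 1. We determine which functions and which spectra occur.

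For $x\in(0,1]$, put $\tau_0(x)=0$ and
$$\tau_{j+1}(x)=\max\Big\{\frac ab<x:\ \frac{a-1}{b}\le\tau_j(x)\Big\},\tag{1}$$
where $a\ge0$ and $b\ge1$ are integers. For $k\ge1$, let $Q_k$ be the set of reduced fractions $a/b\in(0,1)$ with $(a-1)/b\le\tau_{k-1}(a/b)$. Thus $Q_1=\{1/2,1/3,\dots\}$.

**Theorem 1.** *A function $f$ from the positive irrationals to $\{0,1\}$ equals $f_\varphi$ for some sentence $\varphi$ if and only if the following hold for some $k\ge 1$.*

1. *$f$ is constant on $(0,1/k)$.*
2. *$f$ is constant on $(1,1+\frac1k)$, on $(2,\infty)$, and on each interval $(1+\frac1{i+1},1+\frac1i)$.*
3. *$f(\alpha)=f(\alpha')$ whenever $\alpha,\alpha'<1$ and $\tau_k(\alpha)=\tau_k(\alpha')$.*
4. *The language $\{0^a1^b:1\le a\le b,\ f^-(a/b)=1\}$ lies in the polynomial hierarchy PH. Here $f^-$ is the left limit of $f$, which exists by condition 3.*

**Theorem 2.** *A set $S\subseteq(0,1)$ is the spectrum of a sentence if and only if $S\subseteq Q_k\cap[1/k,1)$ for some $k$ and $S$ is $\Sigma^0_3$ in the arithmetical hierarchy.*

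For example, $\{(m+1)/(2m):m\in J\}$ is a spectrum for every $\Sigma^0_3$ set $J$ of integers $m\ge2$. In particular, a single sentence can have an undecidable spectrum. Theorem 2 concerns edge probability exactly $n^{-\alpha}$, as in [MZ, YZ, P]. We do not treat the variant of the spectrum in which the exponent is perturbed.

### Previous work and what is new

Spencer and Tardos [ST] proved the necessity of a number-theoretic condition and a complexity condition, given above in our notation as conditions 3 and 4. Conditions 1 and 2 were known earlier. They expressed the hope of proving sufficiency in a subsequent paper, and I know of no published proof.

Spectra can be infinite [SS, S1], but they have no limit points from below [S2, §8.4]. Limit points near 0 and 1 were studied in [SZ], and for hypergraphs in [P]. The least quantifier depth of a sentence with infinite spectrum is 5 [Z2, YZ], and the least number of quantifier alternations is 3 [MZ]. These results do not characterize the possible spectra.

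The new results are sufficiency in Theorem 1, for the whole range of $\alpha$, and the characterization in Theorem 2. We also prove necessity, since Theorem 2 needs it at rational $\alpha$. Our proofs therefore do not depend on the formulation in [ST].

### Method

We start from the idea in the proof of Theorem 6 of Popova [P], which goes back to [S1, SZ]. Take a bundle of many copies of a slightly overdense gadget on a few roots. A new vertex can be joined by further gadgets to chosen members of the bundle as long as the total excess stays below 1. This lets a fixed formula measure a bundle of unbounded size.

In [P] the gadget is a fixed path, which yields one sequence of exponents. We iterate, making each measured bundle the gadget of the next level. This reaches all of $Q_k$ with formulas of bounded length. We then store data in nested bundles, which gives second-order quantification of any fixed arity, and hence PH.

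The coding of arithmetic by witnesses at rational exponents follows [SS]. We use Janson's inequality [JLR] and two other standard results.

* **Fagin–Stockmeyer** [St]. Every isomorphism-invariant PH property of finite structures is second-order definable.
* **Poisson convergence** [JLR, Ch. 3]. Take finitely many nonisomorphic strictly balanced graphs with vertex-to-edge ratio $\alpha$. Their numbers of copies in $G(n,n^{-\alpha})$ converge jointly to independent Poisson variables with positive means.

## 2. Rational approximation

The maximum in (1) exists. For large $b$, the fraction $(\lfloor b\tau_j\rfloor+1)/b$ qualifies and exceeds $\tau_j$, and only finitely many qualifying fractions exceed it. Thus $\tau_0<\tau_1<\dots<x$. Reducing a fraction preserves the inequality in (1).

For $x<1$, let $\sigma_k(x)$ be the least fraction $a/b\ge x$ with $(a-1)/b\le\tau_{k-1}(x)$. There are finitely many such fractions, and $1/1$ is one of them. We have $\sigma_k(x)=x$ exactly when $x\in Q_k$.

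**Lemma 2.1.**

(a) *Each $\tau_j$ is nondecreasing. If $\tau_j(x)<y\le x$, then $\tau_i(y)=\tau_i(x)$ for all $i\le j$.*

(b) *For $k\ge1$, $\tau_k(x)=\max(Q_k\cap(0,x))$.*

(c) *$\tau_k(\sigma_k(x))=\tau_k(x)$.*

*Proof.* Part (a) follows from (1) by induction. By (a), $\tau_{k-1}(\tau_k(x))=\tau_{k-1}(x)$, so $\tau_k(x)\in Q_k$. By monotonicity, every element of $Q_k\cap(0,x)$ qualifies in the definition of $\tau_k(x)$. This gives (b).

For $j<k$, no fraction in $[x,\sigma_k(x))$ satisfies $(a-1)/b\le\tau_j(x)$. Induction on $j$ gives (c). ∎

In particular, the conditions of both theorems persist when $k$ increases.

Fix $x$. A *pair* is an integer vector $v=(a,b)$ with $a\ge0$ and $b\ge1$. Its *ratio* is $a/b$ and its *weight* is $w(v)=bx-a$. It is a *record* if its weight is positive and no pair with second coordinate at most $b$ has smaller positive weight.

Order the records by $b$, starting with $(0,1)$. Their weights are nonincreasing. Their ratios and first coordinates strictly increase.

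**Lemma 2.2.**

(a) *The reduced pair of $\tau_j$ is a record. Its weight $\eta_j$ is the least weight of a pair of ratio at most $\tau_j$.*

(b) *Every pair of ratio at most $\tau_j$ is a positive integer combination of one or two records of ratio at most $\tau_j$.*

(c) *Every record $(a,b)$ of ratio at most $\tau_{j+1}$ satisfies $(a-1)/b\le\tau_j$.*

(d) *$x-\tau_{j+1}\le(x-\tau_j)/2$. If $x$ is rational with denominator $q$, then $\tau_j$ has denominator at most $(2q)^j$.*

(e) *If $\sigma_k(x)$ has denominator $b$, then $\eta_k\le1/b$.*

*Proof.* Let $a/b\in(0,1)$ be reduced. Each of its two neighbours $a'/b'$ in the Farey sequence of order $b$ has $|ab'-a'b|=1$ and $b'<b$. Hence
$$\frac{a'-1}{b'}\le\frac ab-\frac{b-1}{bb'}\le\frac{a-1}b.\tag{2}$$

(a) The case $j=0$ is clear. For $j\ge1$, let $v=(a,b)$ be the reduced pair of $\tau_j$. By (2) and maximality, its upper Farey neighbour is at least $x$. Thus no fraction with denominator at most $b$ lies in $(a/b,x)$.

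Suppose $v'=(a',b')$ has smaller positive weight and $b'\le b$. Then $b'<b$. Both $v'$ and $v-v'$ have positive weight and second coordinate between 1 and $b-1$. Both therefore have ratio below $a/b$, which is impossible since they sum to $v$. So $v$ is a record. The minimality of $\eta_j$ follows from this when $b'\le b$, and from $w(a',b')=b'(x-a'/b')$ when $b'>b$.

(b) It suffices to show that consecutive records $v=(a,b)$ and $v'=(a',b')$ form a basis of $\mathbb Z^2$. Otherwise the triangle with vertices $0,v,v'$ contains another lattice point. That point has weight in $(0,w(v)]$ and second coordinate below $b'$. If this coordinate is at most $b$, the weight is strictly below $w(v)$, a contradiction. If it exceeds $b$, a pair of least positive weight with second coordinate in $(b,b')$ is a record, again a contradiction.

(c) Both the ratio and the denominator are at most those of $\tau_{j+1}$.

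(d) Let $(a,b)$ be the record of $\tau_j$, and put $N=\lfloor1/\eta_j\rfloor+1\ge2$. The pair $(Na+1,Nb)$ qualifies in (1) and has weight in $(0,\eta_j]$. This proves the first claim. The denominator of $\tau_{j+1}$ is at most $1/(\tau_{j+1}-\tau_j)\le2/(x-\tau_j)\le2qb$, which proves the second.

(e) The case $b=1$ is clear. Otherwise let $a'/b'$ be the lower Farey neighbour of $\sigma_k(x)$. By (2) and minimality it is below $x$, and hence at most $\tau_k$. Its weight is at most $b'\sigma_k(x)-a'=1/b$. ∎

By (d), for fixed $k$, we can compute $\tau_k(a/b)$ and decide whether $a/b\in Q_k$ in time polynomial in $b$.

## 3. Generic graphs

Fix $\alpha\in(0,1)$. For disjoint vertex sets $P,A$, let $e(P/A)$ count the edges within $P\cup A$ that meet $P$. Put
$$\delta(P/A)=|P|-\alpha e(P/A).$$
We omit $A$ when it is empty. A set $P$ is *safe* over $A$ if $\delta(P'/A)>0$ for every nonempty $P'\subseteq P$.

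A nonempty set $P$ is *tight* over $A$ if $\delta(P/A)\le0$ and
$$\delta\big(P'/A\cup(P\setminus P')\big)<0\quad\text{for all nonempty }P'\subsetneq P.$$
It is *rigid* if, in addition, $\delta(P/A)<0$. Adding edges preserves tightness and rigidity. Since enlarging the base can only decrease $\delta$, we have the following heredity property.

**(H)** Let $P$ be tight over $A$, and let $A\subseteq D$. Then $P\setminus D$ is empty or tight over $D$. It is empty or rigid if $P$ is rigid or meets $D$.

A finite graph $G$ is *$t$-generic* if it satisfies two conditions.

* **(G1)** $\delta(A)\ge0$ whenever $|A|\le t$.
* **(G2)** Let $B\subseteq V(G)$, and consider a graph on $B\cup W$ extending $G[B]$, with $W$ safe over $B$ and $|B\cup W|\le t$. This graph has an induced embedding in $G$, fixing $B$, such that no set of size at most $t$ that is tight over $B\cup W$ has a neighbour in $W$.

We call the image in (G2) a *generic copy*. For fixed $t$, the next lemma is a form of the extension theorems in [SS, Z1]. We also need slowly growing $t$.

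**Lemma 3.1.** *Let $G=G(n,n^{-\alpha})$.*

(a) *For each rational $\gamma\in(0,\alpha]$, a.a.s. every set $X$ with $|X|\le(\log n)^{2/3}$ satisfies $|X|\ge\gamma e(X)$.*

(b) *For fixed $t$, $G$ is a.a.s. $t$-generic. If $\alpha$ is rational, this also holds for $t=\lfloor\log\log\log n\rfloor$.*

*Proof.* Obtain $G$ from $G^+=G(n,2n^{-\alpha})$ by keeping each edge with probability $1/2$.

(a) We prove this for $G^+$. Write $\gamma=a/b$. A violating set of size $v$ spans at least $e=\lfloor v/\gamma\rfloor+1$ edges. The expected number of such sets is at most $n^v(2v^2n^{-\gamma})^e\le n^{-1/b+o(1)}$, uniformly in $v$. Sum over $v$.

(b) Let $\kappa\in(0,1]$ be a lower bound for the nonzero numbers $|a-b\alpha|$ with $0\le a\le t$. For rational $\alpha$, choose it independently of $t$. Put $K=4t+3t^2/\kappa$. By (a), a.a.s. $\delta\ge0$ on all sets of size at most $K$ in $G^+$. This gives (G1).

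*Few vertices lie in tight sets.* Work in $G^+$. For $|D|\le3t$, the sets of size at most $t$ that are rigid over $D$ cover at most $K$ vertices. Indeed, add them to $D$ one at a time. By (H), each set not yet covered lowers $\delta$ by at least $\kappa$. After $\lfloor3t/\kappa\rfloor+1$ such steps we would have a set of size at most $K$ with negative $\delta$.

For $|D|\le t$, let $U(D)$ be the union of the sets of size at most $t$ that are tight over $D$. The expected number of these sets is at most $\lambda=2^{O(t^2)}$. The probability that $\ell$ disjoint ones exist is at most $\lambda^\ell/\ell!$. For $\ell=\lceil\log n/\sqrt{\log\log n}\rceil$, this is $n^{-\omega(t)}$. So a.a.s. no $D$ has $\ell$ disjoint tight sets.

Every tight set meets some member $P$ of a maximal disjoint family. By (H), its part outside $P$ is empty or rigid over $D\cup P$. Hence $|U(D)|\le\ell(t+K)$.

*There are many disjoint copies.* Put $\theta=\kappa/(3t)$, and split the vertices into $\lfloor n^\theta\rfloor$ almost equal blocks. Fix $B$, a safe extension $W$ specified by the edges meeting $W$, and a block. Each nonempty $P\subseteq W$ has at least $n^{2\kappa/3-o(1)}$ expected embeddings over $B$ in the block.

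By Janson's inequality, the block fails to contain a copy of $W$, not necessarily induced, with probability at most $\exp(-n^{\kappa/2})$. The factors depending on $t$ here are $2^{O(t^2)}=n^{o(1)}$. There are at most $n^{t+1}2^{O(t^2)}$ choices, so a.a.s. all these copies exist.

*Deleting edges.* Fix $G^+$ with the above properties. For given $B$ and $W$, choose a copy $W_i$ in each block. Let $F_i$ consist of the edges of $G^+$ from $W_i$ to $B\cup W_i\cup U(B\cup W_i)$. Then $|F_i|\le F$ for some $F=O(t^3\ell)=o(\theta\log n)$.

If precisely the required edges of $F_i$ are kept, then $W_i$ is a generic copy in $G$. This has probability at least $2^{-F}$. Each $F_i$ meets at most $F$ others, so at least $\lfloor n^\theta\rfloor/(F+1)$ of them are pairwise disjoint. The probability that all of these fail is at most $\exp(-n^{\theta/2})$. A union bound completes the proof. ∎

## 4. Gadgets

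Throughout Sections 4 and 5, fix $\varepsilon>0$, let $\alpha\in[\varepsilon,1-\varepsilon]$, and put $d=\lfloor1/\varepsilon\rfloor+1$. Weights, $\tau_j$ and $\eta_j$ refer to $x=\alpha$.

A relation is *$L$-definable* if a formula of length at most $L$ defines it using vertex parameters. Up to renaming variables there are finitely many such formulas. Quantification over $L$-definable relations is therefore first-order. The *trace* of an $r$-ary relation on $B$ is its intersection with $B^r$.

**All bounds on formula length will be independent of $\alpha$.** In contrast, "sufficiently generic" means $t$-generic for a large enough $t$ that may depend on $\alpha$.

We say that $G$ *$L$-counts to $m$* if:

* every integer in $[0,m]$ is the size of an $L$-definable set;
* for any two sets $X,Y$ of equal size at most $m$, some $L$-definable relation meets $X\times Y$ in the graph of a bijection.

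In that case, for $N\le m$, we can test whether a definable set has size $N$ by asking for such a bijection to a reference set. The length of the test does not depend on $N$.

### Patterns and types

A *pattern* is a finite connected graph with some half-edges, called *legs*. For a subset $P$ of its vertices, put
$$\delta(P)=|P|-\alpha\,(\text{number of edges inside }P+\text{number of legs at }P).$$
A pattern with $a$ vertices and a total of $b$ edges and legs has *vector* $(a,b)$ and *weight* $w=b\alpha-a$.

The pattern is *minimal* if $0\le w\le\alpha$ and $\delta(P)\ge0$ for every proper subset $P$. It is *strict* if also $w<\alpha$ and $\delta(P)>0$ for every nonempty proper subset. A minimal pattern has at most $d$ legs at each vertex.

To *attach* a pattern to a set of roots is to turn its legs into edges to those roots, without multiple edges. Conversely, a connected set $C$ disjoint from $R$ has a *pattern over $R$*: it is $G[C]$, with a leg for each edge to $R$. For $P\subseteq C$,
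$$\delta\big(P/R\cup(C\setminus P)\big)=-w-\delta\big((C\setminus P)/R\big).\tag{3}$$
Thus $C$ is rigid over $R$ if its pattern is minimal with $w>0$. It is tight if its pattern is strict.

Call $C$ *clean* over $R$ if no set of size at most $|C|$ that is rigid over $R\cup C$ has a neighbour in $C$.

We define *types* recursively. Each type has a vector, and hence a weight. The *trivial type* has vector $(0,1)$ and height 0. A nontrivial type $T$ consists of one or two types $T_i$ with multiplicities $N_i\ge1$. The $T_i$ must have positive weights, and their vectors $v_i$ must have different first coordinates. The vector of $T$ is $(1,0)+\sum N_iv_i$, and we require
$$0\le w(T)\le w(T_i)\quad\text{for each }i.$$
Its height is one more than the largest height of the $T_i$.

A *$T$-tree* is built from a vertex called its *hub*. If $T_i$ is trivial, give the hub $N_i$ legs. Otherwise take $N_i$ disjoint $T_i$-trees, called *branches*, and turn one leg of each into an edge to the hub. If $T$ has vector $(a,b)$, the result is a tree with $a$ vertices and $b-a+1\ge2$ legs. A *$T$-set over $R$* is a set whose pattern over $R$ is a $T$-tree.

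**Lemma 4.1.** *Every $T$-tree is minimal. It is strict if $w(T)<\alpha$ and either $\alpha$ is irrational or $a$ is at most the reduced numerator of $\alpha$.*

*Proof.* Let $P$ be a proper subset, and use induction on height. If $P$ contains the hub, some branch, of type $T_i$ say, is incomplete. It contributes at least 0 instead of $-w(T_i)$. Hence $\delta(P)\ge-w(T)+w(T_i)\ge0$.

If $P$ omits the hub, each incomplete branch contributes at least 0, and each complete branch contributes $\alpha-w(T_i)\ge0$.

Under the additional hypothesis, $\delta(P)=0$ is impossible for $0<|P|<a$. ∎

**Lemma 4.2.** *For $j\ge1$, every record of ratio at most $\tau_j$ is the vector of a type of height at most $j$ whose multiplicities, at all levels, are at most $2/\eta_{j-1}$.*

*Proof.* By induction, assume the record $v=(a,b)$ has ratio above $\tau_{j-1}$. By Lemma 2.2(b,c), write $(a-1,b)=\sum N_iv_i$ using records of ratio at most $\tau_{j-1}$. These precede $v$, and $w(v_i)\ge\max(w(v),\eta_{j-1})$. Finally, $\sum N_iw(v_i)=1+w(v)\le2$. ∎

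### Counting gives recognition

A *recognizer* for $T$ is a formula with parameters that assigns a set $C(R,u)$ to each vertex $u$ and each set $R$ of at most $\ell$ roots, where $\ell$ is fixed. It must satisfy:

* $C(R,u)$ is empty or is a $T$-set over $R$ with hub $u$;
* every clean $T$-set over $R$ with hub $u$ equals $C(R,u)$.

We call the nonempty sets $C(R,u)$ *recognized* over $R$.

**Lemma 4.3.** *Suppose $G$ $L$-counts to $m$. Every nontrivial type of height at most $h$, with all multiplicities at most $m$, has a recognizer whose length is bounded in terms of $L,h,\ell$.*

*Proof.* Use induction on $h$. For nontrivial $T_i$, a *candidate of kind $i$* is a recognized $T_i$-set over $R\cup\{u\}$ containing exactly one neighbour of $u$. Accept $u\notin R$ if:

* distinct candidates are disjoint and have no edges between them;
* for each nontrivial $T_i$, exactly $N_i$ neighbours of $u$ lie in candidates of kind $i$;
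* the number of neighbours of $u$ in $R$ is the prescribed number of legs at the hub.

If $u$ is accepted, let $C(R,u)$ be the union of $\{u\}$ and all candidates. Otherwise let it be empty. This formula has bounded length and satisfies the first requirement.

Now let $C$ be a clean $T$-set with hub $u$. Each branch $C'$ is clean over $R\cup\{u\}$. Indeed, let $P$ be rigid over $R\cup\{u\}\cup C'$, with $|P|\le|C'|$. By (H), $P\setminus C$ has no neighbour in $C$. The set $P\cap C$ lies in other branches, so it has no neighbour in $C'$. Thus every branch is a candidate.

Conversely, let $C'$ be a candidate. It is rigid over $R\cup\{u\}$, so $C'\setminus C$ has no neighbour in $C$. Since $C'$ is connected and contains a neighbour of $u$, it lies within one branch. Its $\delta$ over $R\cup\{u\}$ is negative, so by minimality it is that whole branch. Its size determines its kind. The candidates are therefore exactly the branches, and $C(R,u)=C$. ∎

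### Recognition gives coding

**Lemma 4.4.** *Let $r\ge2$ and $M=d2^r$. Let $T$ be a nontrivial type with vector $(a,b)$, strict trees, and weight $w<\varepsilon^2/M^2$. Suppose $T$ has a recognizer of length $L_0$ for $d+1+r$ roots.*

*There are $L=L(L_0,\varepsilon,r)$ and $\mu\in\{1,M\}$ with the following property. Let $NMw<1$ and $B\subseteq V(G)$, and let $G$ be $t$-generic with $t\ge|B|+d+1+(N+1)Ma$. Then:*

(a) *every $r$-ary relation on $B$ with $N$ tuples is the trace of an $L$-definable relation;*

(b) *some $L$-definable set of size $N$ is disjoint from $B$;*

(c) *some $L$-definable set has $d+1+N\mu a$ vertices and spans $N\mu b$ edges.*

*Proof.* **Step 1: obtain enough legs.** If $b-a+1\ge M$, let $\Gamma$ be the family of $T$-trees, and put $\mu=1$.

Otherwise $\varepsilon b\le b-a<M$, so $a<b<M/\varepsilon$ and $Maw<\alpha$. Put $\mu=M$. We spread legs evenly round a cycle, as in the balanced graph constructions of [RV]. Take a cycle on $Ma$ vertices, and give its $i$th vertex $\lfloor i\xi\rfloor-\lfloor(i-1)\xi\rfloor$ legs, where $\xi=(b-a)/a$. This pattern has vector $M(a,b)$ and at least $M$ legs.

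A proper arc with $v$ vertices has fewer than $v\xi+1$ legs. Its edges and legs therefore number fewer than $vb/a$, and so at most $(vb-1)/a$. Its $\delta$ is at least $(\alpha-vw)/a>0$. Every proper subset is a union of mutually nonadjacent arcs, so the pattern is strict. Let $\Gamma$ consist of this pattern. Its size is bounded, so a formula can recognize all its copies by listing their vertices.

In both cases, the patterns in $\Gamma$ are strict and have $\mu a$ vertices, at least $M$ legs, and weight $w'=\mu w$.

**Step 2: plant gadgets.** Take new independent vertices $Z=\{z_0,\dots,z_d\}$ with no edges to $B$. Attach disjoint patterns $C_1,\dots,C_N$ from $\Gamma$ to $B\cup Z$, each with at least one leg on $Z$. Put $W=Z\cup\bigcup C_i$.

The set $W$ is safe over $B$. A subset meeting $Z$ has $\delta\ge1-Nw'>0$. For a subset avoiding $Z$, each nonempty proper part of a $C_i$ contributes positively by strictness. Each whole $C_i$ contributes at least $\alpha-w'>0$.

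Take a generic copy of $W$. By (H), each $C_i$ is clean over any subset of $B\cup Z$ containing its roots.

Let $Z\subseteq R\subseteq B\cup Z$. We claim that any set $C$ with a neighbour in $Z$, and with pattern over $R$ in $\Gamma$, is one of the $C_i$.

Since $C$ is tight over $R$, its part outside $B\cup W$ has no neighbour in $W$. Hence $P=C\cap C_i$ is nonempty for some $i$. Moreover, every edge from $P$ to $R\cup(C\setminus P)$ is an attached leg of $C_i$. Therefore
$$\delta\big(P/R\cup(C\setminus P)\big)\ge-w'.$$
If $P\ne C$, this contradicts (3) and strictness. Thus $C\subseteq C_i$, and equality follows from their sizes.

**Step 3: choose the attachments.** For (a), use one gadget for each tuple $(s_1,\dots,s_r)$. At least $2^r$ of its vertices have legs. Choose $2^r-1$ legs at distinct vertices, and attach $2^{j-1}$ of them to $s_j$ for each $j$. Attach all other legs to $Z$.

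The defining formula for $(x_1,\dots,x_r)$ asks for a set recognized over $Z\cup\{x_1,\dots,x_r\}$ that has a neighbour in $Z$ and contains exactly $\sum_{j:x_j=x_i}2^{j-1}$ neighbours of each $x_i$. By the claim and uniqueness of binary expansions, its trace on $B$ is the given relation.

For (b) and (c), attach exactly one leg of each gadget to $z_0$, and the others to $z_1,\dots,z_d$. The sets recognized over $Z$ are exactly the $C_i$. The neighbours of $z_0$ in these sets give (b), and $W$ gives (c). ∎

## 5. Uniform second-order quantification

We now alternate the two preceding lemmas.

**Proposition 5.1.** *For all integers $j\ge0$ and $c\ge2$ there is $L=L(\varepsilon,j,c)$ such that every sufficiently generic graph $L$-counts to $c/\eta_j$.*

*Proof.* Put $M=4d$, and use induction on $j$. If $\eta_j\ge\varepsilon^2/M^2$, the required sets and bijections have bounded size and can be listed using parameters. This includes $j=0$. If $\eta_j=\eta_{j-1}$, apply the induction hypothesis.

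Otherwise take the first record $(a,b)$ of weight $\eta_j<\alpha$, and its type from Lemma 4.2. If $\alpha=a_0/b_0$ is reduced, then $b\le b_0$, since otherwise subtracting $(a_0,b_0)$ gives an earlier record of the same weight. So $a<a_0$ in that case. By Lemma 4.1, the trees are strict whether or not $\alpha$ is rational.

The induction hypothesis and Lemma 4.3 give a recognizer of bounded length. Lemma 4.4 with $r=2$ applies to every $N\le\lceil1/(M\eta_j)\rceil-1$, and this bound is at least $1/(2M\eta_j)$.

Any bijection $X\to Y$ of size at most $c/\eta_j$ is a union of at most $2cM$ relations of these sizes. Code each of them with $B=X\cup Y$. Disjoint unions of at most $2cM$ sets from Lemma 4.4(b) give the reference sets. ∎

Direct coding handles only $O(1/\eta_j)$ tuples. To reach PH we need polynomially many. Increasing $j$ need not help, because $\eta_j$ can stay almost constant for many steps. We store the additional information inside a gadget.

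**Proposition 5.2.** *For all positive integers $k,c,r$ there is $L=L(\varepsilon,k,c,r)$ with the following property. In every sufficiently generic graph, every $r$-ary relation on a set $X$ with $|X|\le c/\eta_k$ is the trace of an $L$-definable relation.*

*Proof.* Let $T^0$ be the type of the record of $\tau_k$, and put $h=2r+1$. For $1\le i\le h$, let $T^i$ consist of $T^{i-1}$ with multiplicity
$$N_i=\lfloor1/w(T^{i-1})\rfloor+1.$$
Then $0<w(T^i)\le w(T^{i-1})$, so this is a type. By induction its ratio is at most $\tau_{k+i}$, so its weight is at least $\eta_{k+i}$. All multiplicities are thus at most $2/\eta_{k+h}$. Proposition 5.1 and Lemma 4.3 give recognizers of bounded length for these types.

Put $N=N_1>1/\eta_k$ and $m=\lfloor N/(4r)\rfloor$. If $N$ is bounded in terms of $c$ and $r$, list the relation using parameters. We may therefore assume $m^2\ge cN\ge|X|$ and $N\ge2h$.

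Call the $T^1$-trees used to build a $T^h$-tree its *cells*. Since every $N_i\ge N$, there are at least $N^{2r}\ge|X|^r$ cells. A $T^1$-tree has legs at $N$ or more distinct vertices, since each branch retains a leg. At most $h-1$ of its legs are used at higher levels. So every cell retains legs at $2rm$ or more distinct vertices.

Attach a $T^h$-tree to an independent set
$$R=\{y_1,\dots,y_{2r},z_1,\dots,z_d\}.$$
The *label* of a cell lists the numbers of neighbours that $y_1,\dots,y_{2r}$ have in it. We can give the cells arbitrary labels in $\{0,\dots,m\}^{2r}$, sending unused legs to the $z_i$.

The resulting graph is safe over $\varnothing$. A subset meeting $R$ has $\delta\ge1-w(T^h)>0$, and any other subset spans a forest. In a generic copy, the tree is clean over $R$.

Its cells and their hubs are definable by formulas of bounded length, using $R$ and the top hub as additional parameters. Indeed, the proof of Lemma 4.3 defines the branches of a clean tree from its hub and shows that they are clean. For $i\ge1$, the hub of a $T^i$-tree is unique: it is the only vertex whose removal leaves components of less than half the total size. So the recognizer identifies the hub of each branch, and we can descend through the $h-1$ levels.

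Choose an injection $\nu:X\to\{1,\dots,m\}^2$. We use two such trees.

* The first has one cell labelled $(\nu(x),0,\dots,0)$ for each $x\in X$.
* The second has one cell labelled $(\nu(x_1),\dots,\nu(x_r))$ for each tuple in the relation.

All other labels are zero. The hubs of the nonzero cells of the first tree form a definable set $Y$ of size $|X|$. By Proposition 5.1, a relation of bounded formula length meets $X\times Y$ in a bijection. We may take $\nu$ to be the naming given by this bijection, because we choose the second tree afterwards.

A tuple from $X$ belongs to the relation exactly when some cell of the second tree has as its label the concatenation of the names of its entries. This requires $2r$ comparisons between sizes of definable sets, each of size at most $m\le2/\eta_k$. Proposition 5.1 expresses these comparisons. ∎

Next we construct definable subgraphs whose density locates $\alpha$. Call an induced subgraph $H$ *isolated* if no set of size at most $|H|$ that is rigid over $H$ has a neighbour in $H$.

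**Proposition 5.3.** *Let $\sigma_k(\alpha)=a/b$ be reduced, and let $c\ge2d+1$. There is a graph $H_c$ with $ca$ vertices and $cb$ edges whose nonempty proper vertex subsets have positive $\delta$. In every sufficiently generic graph:*

(a) *each isolated copy of $H_c$ is $L$-definable, with $L=L(\varepsilon,k,c)$;*

(b) *if $\alpha\notin Q_k$, there are at least two isolated copies;*

(c) *if $\alpha\in Q_k$, every copy is induced and isolated.*

*Proof.* Write $(a-1,b)=\sum N_iv_i$ using records of ratio at most $\tau_{k-1}$, and take their types $T_i$. Their total weight is $\sum N_iw(v_i)=b\alpha-a+1\le1$.

Take roots $R=\{z_j:j\in\mathbb Z/c\mathbb Z\}$. Each root $z_j$ *owns* $N_i$ objects of type $T_i$. For the trivial type, these are the edges from $z_j$ to $z_{j+1},\dots,z_{j+N_i}$. These edges are all distinct because $N_i\le1/\alpha<d$. For a nontrivial type, they are disjoint $T_i$-trees attached to $R$, each with a leg on $z_j$ and a leg on $z_{j+1}$. This defines $H_c$, with the required numbers of vertices and edges.

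Let $A$ be a nonempty vertex set. If it avoids $R$, it spans a forest, so $\delta(A)>0$. Otherwise, consider the contribution of each tree over $A\cap R$. A tree whose owner is outside $A$ contributes at least 0, by minimality and $w(T_i)\le\alpha$. Every other object contributes at least minus its weight. Hence
$$\delta(A)\ge|A\cap R|\,(a-b\alpha)\ge0.$$
Equality in the first inequality requires $A$ to contain every object owned by a root in $A$, together with that object's roots. Then $z_j\in A$ implies $z_{j+1}\in A$, and $A$ is the whole graph. So nonempty proper subsets have positive $\delta$.

(a) Proposition 5.1 and Lemma 4.3 give recognizers for the nontrivial $T_i$. In an isolated copy $H$, each attached tree is clean over $R$, by (H). Conversely, a recognized set is connected, is rigid over $R$, and has a neighbour in $R$. Its part outside $H$ has no neighbour in $H$, so it lies within $H$. Thus $H$ is the union of $R$ and the recognized sets.

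(b) Here $a-b\alpha>0$. Take a generic copy of the disjoint union of two copies of $H_c$.

(c) Here $\delta(H_c)=0$. An extra edge or a small rigid extension would violate (G1). ∎

## 6. Sufficiency in Theorem 1

Fix $L$ and $r\ge2$. Call a set $X$ *good* if it is $L$-definable, spans an edge, and every $r$-ary relation on it is the trace of an $L$-definable relation. Put $\beta(X)=|X|/e(X)$.

On finite graphs, goodness is a first-order property of the defining parameters. It suffices to say that the empty relation is a trace and that adding one tuple of $X^r$ to a trace gives another trace. Second-order quantifiers of arity at most $r$ over a good set can then be replaced by first-order quantifiers.

There are $O(n^L)$ relations that are $L$-definable, so good sets have size $O(\sqrt{\log n})$. Lemma 3.1(a) gives, a.a.s., for every good $X$,
$$\beta(X)>\tau_k(\alpha),\qquad\text{and }\beta(X)\ge\alpha\text{ if }\alpha\text{ is rational}.\tag{4}$$

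A definable set $Y$ *embeds* in a good set $Z$ if, for some $Z'\subseteq Z$, an $L$-definable relation meets $Y\times Z'$ in a bijection. This is first-order, since we can quantify over subsets of $Z$. The bijection need not preserve edges, but it transfers $G[Y]$ to a definable relation on $Z$.

Two good sets are *linked* if one embeds in the other. If $G$ $L$-counts to $m$, a good set of size at most $m$ is linked to every good set.

The Fagin–Stockmeyer theorem now gives the following principle.

**(E)** Fix finitely many PH predicates of integers written in unary. If $r$ is large enough, then for every $L$ we can express these predicates in first-order logic on the vertex and edge counts of a good set and of a fixed number of definable sets embedded in it.

Here $r$ depends only on the predicates, so we may choose it before $L$.

Let $f$ satisfy conditions 1–4. Choose $h\ge4$ so large that
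$$\gamma_0=\frac2{h-1}<\frac1k,\qquad\gamma_1=\frac h{h+1}>\tau_k(1).$$
Put $\varepsilon=1/(2h+2)$ and $c=2d+1$. Choose $r$ so that (E) covers the language in condition 4 and comparison of fractions. Then choose $L$ large enough for Propositions 5.1–5.3, with $j=k$ in Proposition 5.1.

Let $\Psi$ be the sentence:

> There is a good set $X$ with $\beta(X)\le1$ and $f^-(\beta(X))=1$, such that no good set $X'$ linked to $X$ has $\beta(X')<\beta(X)$.

Fix an irrational $\alpha\in[\varepsilon,1-\varepsilon]$, and write $\sigma=\sigma_k(\alpha)=a/b$ in lowest terms. A.a.s. there is an isolated copy of $H_c$. By Lemma 2.2(e), its size is $ca\le cb\le c/\eta_k$. Propositions 5.1–5.3 show that it is good and linked to every good set. Its value of $\beta$ is $\sigma$.

By (4), every good $X$ satisfying the last clause of $\Psi$ therefore has
$$\tau_k(\alpha)<\beta(X)\le\sigma.$$
Such an $X$ exists: take a good set minimizing $\beta$. By Lemma 2.1, $\tau_k$ is constant on $(\tau_k(\alpha),\sigma]$. Condition 3 gives $f^-(\beta(X))=f(\alpha)$. Thus $f_\Psi(\alpha)=f(\alpha)$.

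It remains to handle the other ranges of $\alpha$. We use the standard thresholds [JLR]. For irrational $\alpha$, a.a.s.:

* $K_h$ appears if and only if $\alpha<\gamma_0$;
* an $h$-cycle with a chord appears if and only if $\alpha<\gamma_1$;
* a vertex of degree 0 appears if and only if $\alpha>1$;
* a path with $i$ edges appears if and only if $\alpha<1+1/i$.

Outside $(\gamma_0,\gamma_1)$, conditions 1–3 make $f$ constant on each of finitely many intervals cut out by these thresholds. A Boolean combination of these sentences and $\Psi$ has limit function $f$. ∎

## 7. Sufficiency in Theorem 2

Let $S\subseteq Q_k\cap[1/k,1)$ be $\Sigma^0_3$. Choose $h,\gamma_0,\gamma_1,\varepsilon,c$ as in Section 6. By Lemma 2.1(b), $S\subset(\gamma_0,\gamma_1)$.

At points of $Q_k$, a gadget of weight zero gives coding of unbounded capacity.

**Lemma 7.1.** *For each $r\ge2$, the following holds for all $L\ge L(\varepsilon,k,r)$. Let $\alpha\in Q_k\cap[\varepsilon,1-\varepsilon]$, $t=\lfloor\log\log\log n\rfloor$ and $m=\lfloor\log t\rfloor$. Then a.a.s.:*

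(a) *every binary or $r$-ary relation on at most $2m$ vertices is the trace of an $L$-definable relation;*

(b) *there is a good set $Z_0$ with $m/2\le|Z_0|\le m$ and $\beta(Z_0)=\alpha+O(1/m)$, and it is linked to every good set.*

*Proof.* Write $\alpha=a/b$ in lowest terms. Decompose $(a-1,b)$ into records of ratio at most $\tau_{k-1}$. Their total weight is 1, so they define a type with vector $(a,b)$ and weight 0. Its height is at most $k$, and its multiplicities are at most $2/\eta_{k-1}$.

Its trees are strict by Lemma 4.1. It has a recognizer of bounded length by Proposition 5.1 and Lemma 4.3. Since $m^r=o(t)$, Lemmas 3.1(b) and 4.4(a) give (a).

Lemma 4.4(c), with a suitable $N=\Theta(m)$, gives a definable set $Z_0$ of the required size with $\beta(Z_0)=\alpha+(d+1)/(N\mu b)$. It is good and linked to every good set by (a). ∎

By the standard normal form for $\Sigma^0_3$ sets [So], there are uniformly computably enumerable sets $W_{s,i}$ such that
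$$s\in S\iff W_{s,i}\text{ is infinite for some }i.$$
Fix a machine enumerating $W_{s,i}$ on input $(s,i)$. Let $\Pi(s,i,j)$ say that, for some $i'\le i$, the machine on input $(s,i')$ prints a new element at one of the steps $j-5,\dots,j$. This predicate is monotone in $i$ and is decidable in polynomial time on unary input. It has two further properties.

* If $s\notin S$, then for each $i$ it holds for only finitely many $j$.
* If $s\in S$, then for some $i$ it holds on infinitely many blocks of six consecutive values of $j$.

For a good set $X$, let $Y(X)$ be the union of all good sets $X'$ linked to $X$ with
$$(|X'|,e(X'))=\tfrac{c+1}{c}\,(|X|,e(X)).$$
Let $\Phi$ assert that there are good sets $X,Z$ such that:

1. $\beta(X)\in Q_k$ and $\gcd(|X|,e(X))=c$.
2. No good $X'\ne X$ linked to $X$ has $\beta(X')<\beta(X)$ or $(|X'|,e(X'))=(|X|,e(X))$.
3. No good set linked to $Z$ is larger than $Z$.
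4. Both $X$ and $Y(X)$ embed in $Z$, $|X|\le\log^*|Z|$, and $\Pi(\beta(X),|Y(X)|,\log^*|Z|)$ holds.

Here $\log^*$ is the iterated logarithm. Choose $r$ so that (E) makes $\Phi$ first-order. Then choose $L$ large enough for Lemma 7.1 and for Propositions 5.1–5.3 with both $c$ and $c+1$.

Fix $\alpha\in[\varepsilon,1-\varepsilon]$.

**Suppose $\alpha\notin Q_k$.** A.a.s. there are two good copies of $H_c$, each linked to every good set. By (4), clauses 1 and 2 force
$$\beta(X)\in Q_k\cap(\tau_k(\alpha),\sigma_k(\alpha)].$$
By Lemma 2.1, this forces $\beta(X)=\sigma_k(\alpha)$. Then $X$ has the same vertex and edge counts as $H_c$, and one of the two copies violates clause 2. So $\Phi$ is a.a.s. false.

**Suppose $\alpha=a/b\in Q_k$, in lowest terms.** We work on the event of Lemma 7.1. Every $Z$ satisfying clause 3 has $m/2\le|Z|\le n$, and hence
$$\log^*n-5\le\log^*|Z|\le\log^*n.\tag{5}$$

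If $X,Z$ witness $\Phi$, then $\beta(X)\ge\alpha$ by (4), and $|X|\le\log^*n$. If $\beta(X)>\alpha$, then for large $n$,
$$\beta(X)-\alpha\ge\frac1{b\,e(X)}\ge\frac1{b(\log^*n)^2}>\beta(Z_0)-\alpha,$$
contrary to clause 2. Thus $\beta(X)=\alpha$ and $(|X|,e(X))=(ca,cb)$.

Let $I_n$ count the sets of $(c+1)a$ vertices spanning at least $(c+1)b$ edges. Then $\mathbb E I_n=O(1)$ and $|Y(X)|\le(c+1)aI_n$.

*If $\alpha\notin S$,* fix $i\ge1$. By (5) and the properties of $\Pi$, for large $n$ clause 4 requires $|Y(X)|>i$. Markov's inequality gives $\limsup\Pr[\Phi]=O(1/i)$. Since $i$ is arbitrary, $\Pr[\Phi]\to0$.

*If $\alpha\in S$,* let $\mathcal H$ be the finite family of strictly balanced graphs of ratio $\alpha$ on at most $ca$ vertices. By (G1), a.a.s. every set with $ca$ vertices and $cb$ edges contains a member of $\mathcal H$: take a minimal nonempty subset with $\delta=0$. By Poisson convergence, no member of $\mathcal H$ appears with positive limiting probability. Hence $\limsup\Pr[\Phi]<1$.

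Choose $i$ such that $\Pi(\alpha,i,\cdot)$ holds on infinitely many blocks of length six. The graphs $H_c$ and $H_{c+1}$ are strictly balanced by Proposition 5.3. With positive limiting probability, there is exactly one copy $X$ of $H_c$, no other member of $\mathcal H$ appears, and there are exactly $i$ copies of $H_{c+1}$.

On this event, apart from probability $o(1)$, all these copies are good, and $X$ satisfies clauses 1 and 2. The copies of $H_{c+1}$ are linked to $X$. They are disjoint, since a partial overlap would violate (G1). Thus $|Y(X)|\ge i$. Also $|Y(X)|\le m/2$ a.a.s., because $\mathbb EI_n=O(1)$.

Take a largest good set $Z$. It satisfies clause 3. Both $X$ and $Y(X)$ embed in it by Lemma 7.1(a), and $|X|\le\log^*|Z|$ for large $n$. For infinitely many $n$, $\Pi(\alpha,i,\cdot)$ holds throughout the interval in (5). For these $n$, clause 4 holds by monotonicity. Hence $\limsup\Pr[\Phi]>0$, and $\alpha$ belongs to the spectrum.

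Finally, conjoin $\Phi$ with "there is no $K_h$, and there is an $h$-cycle with a chord". This condition is a.a.s. true for $\alpha\in S$ and a.a.s. false outside $[\varepsilon,1-\varepsilon]$. The resulting sentence has spectrum exactly $S$. ∎

## 8. Necessity

For irrational $\alpha$, the next proposition is the necessity theorem of Spencer and Tardos [ST]. The proof uses the look-ahead strategy described in [S2].

**Proposition 8.1.** *For each sentence $\varphi$ there is $k$ with the following property. For every $x\in(0,1]$, the probability of $\varphi$ tends to the same value in $\{0,1\}$ for all real $\alpha\in(\tau_k(x),x)$. For rational $x$ given in unary, deciding whether this value is 1 is in PH.*

*Proof.* Let $\varphi$ have quantifier depth at most $K\ge1$. Write $\tau_j=\tau_j(x)$ and
$$u_j=\frac{x}{2(x-\tau_j)}.$$
Then $u_0=1/2$ and $u_{j+1}\ge2u_j$. Moreover,
$$a/b<x\ \text{ and }\ a\le u_j\quad\Longrightarrow\quad a/b\le\tau_{j+1}.\tag{6}$$
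Indeed, either $a/b\le x/2\le\tau_1$, or $b<1/(x-\tau_j)$ and hence $(a-1)/b<\tau_j$.

Choose $s$ with $2^{s-1}\ge5K$. Put $m_i=u_{is}$ and $k=Ks+1$. Let $\alpha\in(\tau_k,x)$, and let $G$ be sufficiently generic for $\alpha$. By (6), for nonempty $P$ of size at most $m_K$, the number $\delta(P/B)$ is nonzero, and
$$\delta(P/B)>0\iff|P|\ge x\,e(P/B).\tag{7}$$

Call a set *$i$-closed* if no set of size at most $m_i$ is rigid over it. By (H), each set $A$ has a least $i$-closed superset $\mathrm{cl}_i(A)$, obtained by repeatedly adding such rigid sets.

*Closures are small.* Let $i<K$ and $|A|\le K$. By (6), every added set has vertex-to-edge ratio at most $\rho=\tau_{is+1}$. After $V$ vertices have been added, (G1) gives $0\le K+V-\alpha V/\rho$. Since $\alpha-\rho\ge(x-\rho)/2$, we get $V\le4Ku_{is+1}$. Therefore
$$|\mathrm{cl}_i(A)|\le5Ku_{is+1}\le m_{i+1}.$$

*One move.* Let $B$ be $(i+1)$-closed and contain a tuple $\bar a$ of length less than $K$. For a vertex $y$, put $W=\mathrm{cl}_i(\bar ay)\setminus B$. Then $|W|\le m_{i+1}$. Also $W$ is safe over $B$, since a minimal subset with negative $\delta$ would be rigid.

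Now let $B'$ be any $(i+1)$-closed set of bounded size, and let $W'$ be a generic copy of a safe extension over it. Then $B'\cup W'$ is $i$-closed: a small rigid set has no neighbour in $W'$, so it would be rigid over $B'$.

In particular, suppose an isomorphism $B\to B'$ takes $\bar a$ to $\bar a'$, and take $W'$ to be a generic copy of $W$. If $y'$ is the image of $y$, then $\mathrm{cl}_i(\bar ay)\cong\mathrm{cl}_i(\bar a'y')$. This holds because the two closures are computed inside the isomorphic graphs $B\cup W$ and $B'\cup W'$.

By induction on $i$, tuples of length at most $K-i$ whose $i$-closures are isomorphic, with the tuples corresponding, satisfy the same formulas of depth at most $i$.

*Evaluation.* For a finite graph $B$ and a formula $\psi$ of depth at most $i$, define $B\Vdash_i\psi(\bar a)$ as follows. Atomic formulas and Boolean connectives have their usual meaning. Declare $B\Vdash_{i+1}\exists y\,\psi(\bar a,y)$ if there are a safe extension $W$ of size at most $m_{i+1}$, possibly empty, and $y\in B\cup W$ such that $B\cup W\Vdash_i\psi(\bar a,y)$.

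For $i$-closed $B\subseteq V(G)$ of size at most $m_{i+1}+\dots+m_K$, and tuples of length at most $K-i$, this agrees with truth in $G$, by induction on $i$. In one direction, take a generic copy of $W$. In the other, replace a true witness $y$ by the equivalent witness $y'$ above, using $B'=B$.

The empty set is $K$-closed by (G1). So $G\models\varphi$ if and only if $\varnothing\Vdash_K\varphi$. By (7), this condition is independent of $\alpha\in(\tau_k,x)$.

For $x=a/b$, Lemma 2.2(d) shows that the $m_i$ are polynomially bounded in $b$ and computable in polynomial time. The definition of $\varnothing\Vdash_K\varphi$ uses a fixed number of quantifiers over graphs of polynomial size. Each safety test uses one universal quantifier over subsets and the inequality in (7). This is a PH computation. ∎

**Necessity in Theorem 1.** Every $\alpha\in(0,1)\setminus Q_k$ lies in $(\tau_k(\sigma),\sigma)$ for $\sigma=\sigma_k(\alpha)$. Lemma 2.1 and Proposition 8.1 therefore give conditions 3 and 4.

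Conditions 1 and 2 are classical [S2]. For $\alpha<1/K$, the extension axioms on fewer than $K$ vertices hold a.a.s., and they decide every sentence of depth at most $K$.

For $1+\frac1{i+1}<\alpha<1+\frac1i$, the components are a.a.s. trees with at most $i$ edges, and each such tree occurs unboundedly often. This determines the truth of $\varphi$. The value stabilizes as $i\to\infty$, since trees fall into finitely many classes under equivalence for depth $K$. For $\alpha>2$, there are a.a.s. no edges. ∎

**Necessity in Theorem 2.** Proposition 8.1 and the extension axioms show that the spectrum lies in $Q_k\cap[1/k,1)$ for large $k$.

For rational $\alpha$, the numbers $p_n(\alpha)=\Pr[G(n,n^{-\alpha})\models\varphi]$ are uniformly computable reals. The exponent $\alpha$ lies in the spectrum exactly when
$$\exists i\ge1\ \forall m\ \exists n,n'\ge m:\qquad p_n(\alpha)>1/i\quad\text{and}\quad p_{n'}(\alpha)<1-1/i.$$
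Strict inequalities between computable reals are $\Sigma^0_1$, so this condition is $\Sigma^0_3$. ∎

## References

[JLR] S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.

[MZ] A. D. Matushkin, M. E. Zhukovskii, First order sentences about random graphs: small number of alternations, arXiv:1701.06517.

[P] S. N. Popova, Bounded quantifier depth spectrum for random uniform hypergraphs, arXiv:2311.11168.

[RV] A. Ruciński, A. Vince, Strongly balanced graphs and random graphs, *J. Graph Theory* 10 (1986), 251–264.

[SS] S. Shelah, J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988), 97–115.

[So] R. I. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.

[S1] J. Spencer, Infinite spectra in the first order theory of graphs, *Combinatorica* 10 (1990), 95–102.

[S2] J. Spencer, *The Strange Logic of Random Graphs*, Springer, 2001.

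[ST] J. Spencer, G. Tardos, Ups and downs of first order sentences on random graphs, *Combinatorica* 20 (2000), 263–280.

[SZ] J. Spencer, M. E. Zhukovskii, Bounded quantifier depth spectra for random graphs, *Discrete Math.* 339 (2016), 1651–1664.

[St] L. J. Stockmeyer, The polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976), 1–22.

[YZ] Y. Yarovikov, M. Zhukovskii, Spectrum of FO logic with quantifier depth 4 is finite, arXiv:2111.11470.

[Z1] M. E. Zhukovskii, Estimation of the number of maximal extensions in a random graph, *Discrete Math. Appl.* 22 (2012), 55–90.

[Z2] M. E. Zhukovskii, On infinite spectra of first order properties of random graphs, *Moscow J. Combin. Number Theory* 6 (2016), no. 4, 73–102.
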